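\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}
\title{Mold integration without an optimal well radius: an exact route to the crystal-fluid interfacial free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The crystal-fluid interfacial free energy, $\gamma_{cf}$, governs nucleation and growth, and mold integration is one of the simplest ways to obtain it from simulations. Its weak point is that the answer depends on the radius of the potential wells, so that an optimal radius has to be located by inspection and reached by extrapolation. Here we present a form of the method that has no optimal radius. The wells are drawn at random around the particles of an equilibrium snapshot of the crystal, a flat barrier is added, and the work of switching this mold on in the crystal is subtracted from the work of switching it on in the fluid. For particles with a hard core and interactions of finite range, we prove that the mean difference increases with the number $t$ of wells per particle and converges to $\gamma_{cf}$ times the interfacial area created. This holds for every well depth, for every well radius below that of the core, and for a mold as thin as the range of the interactions. The error in $\gamma_{cf}$ due to a finite $t$ is at most of order $\ln t/t$, uniformly in the size of the box. For the lattice gas we obtain explicit finite-size bounds, which reproduce Onsager's interfacial tension. The work is analytical and no simulations are reported.
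\end{abstract}

\maketitle

\section{Introduction}

When a crystal coexists with its melt, each unit area of the boundary between them carries an excess free energy $\gamma_{cf}$. This quantity sets the barrier to nucleation and the shape of a growing crystal. It is hard to measure, and it cannot be obtained from the pressure tensor as the tension of a liquid can. Much of what is known about it therefore comes from dedicated simulation methods, reviewed in Ref.~\cite{review}.

The capillary fluctuation method \cite{hoyt} infers $\gamma_{cf}$ from the spectrum of a large interface. Metadynamics \cite{meta} and tethered Monte Carlo \cite{tethered} drive the system along an order parameter. The cleaving method \cite{BG,DL} splits the two bulk phases and joins the pieces. Benjamin and Horbach reduced its hysteresis with a six-step route that uses walls of frozen crystal \cite{BH1,BH2}. B\"ultmann and Schilling computed the absolute free energy of a two-phase system and separated the interfacial part by finite-size scaling \cite{BS}. For the 100 face of hard spheres the last three approaches give $0.5820(19)$ \cite{D10}, $0.596(6)$ \cite{BH2} and $0.591(11)$ \cite{BS}, in units of $k_BT/\sigma^2$. At this precision systematic errors matter.

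The mold integration method of Espinosa, Vega and Sanz \cite{EVS} is attractive because it needs only an external field. Square wells of radius $r_w$ are placed on the sites of a crystal plane, and the work of filling them in the fluid is identified with $2A\gamma_{cf}$, where $A$ is the area of the plane. However, this work depends on $r_w$. An optimal radius $r_w^o$ is chosen by watching whether a crystal slab appears after an induction time, and results for wider wells are extrapolated linearly to it. The location of $r_w^o$ is the main source of error in the hard-sphere value, $0.586(8)\,k_BT/\sigma^2$, and it must be repeated for each system and orientation. The method is now available as a software package \cite{moldpkg} and is applied to solids as complex as hydrates \cite{hydrate}, but it still rests on this step \cite{review}. We know of no derivation showing that the step gives the right answer.

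In this work we remove the optimal radius and prove that the resulting method is exact. The idea is to \emph{plant} the mold in a thermal configuration of the crystal instead of building it on the ideal lattice. On average, such a mold leaves the crystal undisturbed. The difference between the works done on the fluid and on the crystal is then a relative entropy, which saturates at $2A\gamma_{cf}$ as the mold is made stronger. We check the method against the lattice gas and then prove the result for continuous systems.

\section{The planted mold method}

\subsection{Description of the method}
\label{description}

We consider a pair potential $u(r)$ that is infinite for $r<\sigma$, zero for $r\ge R$, and bounded and piecewise Lipschitz in between. This covers hard spheres, square wells, and truncated Lennard-Jones particles once their inaccessible core is taken to be hard. We work in the grand canonical ensemble at coexistence, with activity $z$ and $\beta=1/k_BT$. The box is periodic parallel to the interface, and its cross section $A$ is commensurate with the crystal.

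The normal axis $x$ is cut into slices of width $a\ge R$, each spanning a whole number of crystal periods. Only neighbouring slices interact. Let $Z_k(s,s')$ be the grand partition function of the $k-1$ slices lying between two slices frozen in the configurations $s$ and $s'$. We let $Z_1$ be the Boltzmann factor of the interaction between adjacent slices. Then
\begin{equation}
Z_{k+k'}(s,s')=\int\nu(ds'')\,Z_k(s,s'')\,Z_{k'}(s'',s'),
\label{compose}
\end{equation}
where $\nu$ is the grand canonical weight of an isolated slice.

Each bulk phase, $\alpha=c$ or $f$, is a probability distribution for a long sequence of slices, whose length diverges with $A$. We use only two of its properties.

(a) \emph{Equilibrium.} Given two slices, those between them follow the Boltzmann distribution.

(b) \emph{Homogeneity.} The distribution of any fixed number of consecutive slices is unchanged by a shift of one slice, up to an error in total variation that vanishes as $A\to\infty$.

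Both hold, for example, for a phase held in a long box by distant walls, with the origin chosen at random among many slices. No assumption is made about wetting or about the decay of correlations.

We take independent snapshots of the two phases, cut $L+1$ consecutive slices from each, and freeze the first and the last. We call the frozen slices \emph{anchors} and denote them by $c_\pm$ and $f_\pm$. They define a crystal box and a fluid box. The mold will act on the slab $S$ formed by the $\ell$ central slices, which lies at a distance of $d\ge2$ slices from either anchor. Thus $L=2d+\ell-1$. An overbar denotes an average over the anchors.

Let $P_c(s)$ and $P_f(s)$ be the distributions of the slab configuration $s=(s_1,\dots,s_\ell)$ in the two boxes, and $\langle\cdot\rangle_\alpha$ the corresponding averages. The internal weight of the slab cancels in their ratio, so
\begin{align}
h(s)\equiv\ln\frac{P_c(s)}{P_f(s)}
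={}&\ln\frac{Z_d(c_-,s_1)\,Z_d(s_\ell,c_+)}{Z_d(f_-,s_1)\,Z_d(s_\ell,f_+)}\nonumber\\
&+\ln\frac{Z_L(f_-,f_+)}{Z_L(c_-,c_+)}.
\label{h}
\end{align}

The reversible work needed to take a system from its equilibrium distribution $P$ to another distribution $Q$ is $k_BT\,D(Q\|P)$, where $D(Q\|P)=\int Q\ln(Q/P)\ge0$ is the relative entropy. Suppose we require that the slab of the fluid box be distributed exactly as in the crystal. By the chain rule for $D$ \cite{CT}, the work is least when the rest of the box is left to relax, and it then equals
\begin{equation}
\Delta\Omega^s=k_BT\,D(P_c\|P_f)=k_BT\,\langle h\rangle_c .
\label{slab}
\end{equation}
As in Ref.~\cite{EVS}, $\gamma_{cf}$ is the work of forming a crystal slab divided by the area of its two faces:
\begin{equation}
\gamma_{cf}=\lim_{\ell\to\infty}\lim_{d\to\infty}\lim_{A\to\infty}\frac{\overline{\Delta\Omega^s}}{2A}.
\label{gamma}
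\end{equation}
The limit in $A$ is taken along a subsequence if necessary. In Sec.~\ref{thin} we show that the other two limits exist, and that Eq.~(\ref{gamma}) agrees with the definition of $\gamma_{cf}$ as a ratio of partition functions.

We now build the mold. Choose any radius $0<r_w<\sigma/2$, any depth $\varepsilon>0$ and a number $t>0$. Let $v=4\pi r_w^3/3$, and let $S^+$ be $S$ widened by $r_w$ on both sides. Define $n_s({\bf w})$ to be 1 if a particle of $S$ lies within $r_w$ of the point ${\bf w}$, and 0 otherwise. The hard core prevents two particles from doing so.

The well centres $Y=\{{\bf w}_1,\dots,{\bf w}_{N_w}\}$ are drawn from the slab $s$ of the crystal snapshot as a Poisson process in $S^+$ with density
\begin{equation}
m_s({\bf w})=\zeta\,e^{\beta\varepsilon n_s({\bf w})}=\zeta+\tau\,n_s({\bf w}),
\label{plant}
\end{equation}
where $\tau=t/v$ and $\zeta=\tau/(e^{\beta\varepsilon}-1)$. In other words, each particle receives on average $t$ wells, spread uniformly over a sphere of radius $r_w$. They are superposed on a uniform background that disappears for deep wells. The wells may overlap, and they need not all be filled.

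The wells are then kept fixed, and they act on the particles of the slab through
\begin{equation}
U_{pm}=\sum_{i\in S}\Big[\,t\,k_BT+\sum_{j=1}^{N_w}u_{pw}(|{\bf r}_i-{\bf w}_j|)\Big].
\label{Upm}
\end{equation}
Here $u_{pw}$ is the square well of Ref.~\cite{EVS}, equal to $-\varepsilon$ up to $r_w$ and zero beyond. The first term is a flat barrier. The work of switching the mold on is obtained in each box by thermodynamic integration with the potential $\lambda U_{pm}$:
\begin{equation}
\Delta\Omega^m_\alpha=\int_0^1\!d\lambda\,\langle U_{pm}\rangle_{\alpha,\lambda}
=-k_BT\ln\langle e^{-\beta U_{pm}}\rangle_\alpha .
\label{TI}
\end{equation}
We denote by $W$ the mean of $\Delta\Omega^m_f-\Delta\Omega^m_c$ over the slab and the wells, for given anchors.

\emph{Main result.} For every $0<r_w<\sigma/2$, $\varepsilon>0$, $\ell\ge1$ and $d\ge2$, the work $W$ is a non-decreasing function of $t$. For $t\ge t_0$,
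\begin{equation}
\limsup_{A\to\infty}\left|\frac{\overline W}{2A}-\gamma_{cf}\right|\le C\,\ell\,k_BT\,\frac{\ln t}{t}+\epsilon(d).
\label{main}
\end{equation}
The constants $C$ and $t_0$ depend only on $u$, $z$, $\beta$, $a$, $r_w$ and $\varepsilon$. The term $\epsilon(d)$ does not depend on the mold and tends to zero as $d\to\infty$.

The proof starts from the reason for the barrier. The Poisson probability density of the wells is
\begin{equation}
p(Y|s)=e^{-\int m_s}\prod_j m_s({\bf w}_j)=p_0(Y)\,e^{-\beta U_{pm}},
\label{channel}
\end{equation}
where $p_0=\zeta^{N_w}e^{-\zeta|S^+|}$ does not depend on $s$. The barrier supplies the normalization, because $\int m_s$ grows by $t$ with each particle of the slab. If the wells were drawn from a snapshot of box $\alpha$, their distribution would therefore be
\begin{equation}
p_\alpha(Y)=\langle p(Y|s)\rangle_\alpha=p_0(Y)\,e^{-\beta\Delta\Omega^m_\alpha}.
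\end{equation}
It follows that $\beta(\Delta\Omega^m_f-\Delta\Omega^m_c)=\ln(p_c/p_f)$. The actual wells are distributed according to $p_c$, so
\begin{equation}
W=k_BT\,D(p_c\|p_f)\le\Delta\Omega^s .
\label{upper}
\end{equation}
The inequality holds because passing two distributions through the same random map cannot increase their relative entropy \cite{CT}. However strong it is, a planted mold cannot overshoot the work of forming the slab.

By Eq.~(\ref{channel}) and Bayes' rule, the distribution of $s$ given $Y$ is the Boltzmann distribution with the mold on. In particular, the crystal with the mold on is, after averaging over the wells, the unperturbed crystal. Let $m_\alpha({\bf w})$ be the average of $m_s({\bf w})$ in box $\alpha$ with the mold on.

Now multiply $t$ by $1+\eta$, with $\eta$ infinitesimal. At fixed $Y$, the quantity $\ln(p_c/p_f)$ changes by $-\eta\int(m_c-m_f)$. In addition, new wells appear, with density $\eta\,m_c({\bf w})$ given $Y$, and a new well at ${\bf w}$ multiplies $p_\alpha$ by $m_\alpha({\bf w})$. Adding the two contributions gives the sum rule
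\begin{equation}
\beta\,\frac{\partial W}{\partial\ln t}={\rm E}\int_{S^+}\!d{\bf w}\left[m_c\ln\frac{m_c}{m_f}-m_c+m_f\right],
\label{sumrule}
\end{equation}
where ${\rm E}$ is the average over the wells. The integrand is non-negative, which proves that $W$ does not decrease with $t$.

To bound $W$ from below we use Gibbs' variational inequality. For any function $g(Y)$,
\begin{equation}
D(p_c\|p_f)\ge\int p_c\,g-\ln\int p_f\,e^{g}.
\label{DV}
\end{equation}
Let ${\rm E}_s$ denote the average over the wells drawn from a given $s$. Suppose that some rule $\hat s(Y)$ reconstructs the slab from the wells so accurately that
\begin{equation}
{\rm E}_s\,e^{|h(\hat s)-h(s)|}\le e^{\cal E}\quad\text{for every }s.
\label{recon}
\end{equation}
Take $g=h(\hat s)$. By Jensen's inequality, the first term in Eq.~(\ref{DV}) is at least $\langle h\rangle_c-{\cal E}$. The integral in the second is at most $e^{\cal E}\langle e^h\rangle_f=e^{\cal E}$. Hence
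\begin{equation}
\Delta\Omega^s-2k_BT\,{\cal E}\le W\le\Delta\Omega^s .
\label{sandwich}
\end{equation}
The reconstruction serves only in the proof and is never carried out in a simulation. To obtain Eq.~(\ref{main}) it remains to bound ${\cal E}$ and to show that a thin slab costs as much as a thick one. This is done in Secs.~\ref{radius} and \ref{thin}.

To sum up, the method has four steps. i) Preparation: a snapshot of each phase is taken and the anchors are frozen. ii) Planting: the wells are drawn from Eq.~(\ref{plant}). iii) Integration: the mold is switched on in both boxes and the two works are subtracted. iv) Averaging: this is repeated for other snapshots, and convergence is checked by increasing $t$ and the size of the box.

Several ingredients come from earlier work. The mold and the integration path are those of Ref.~\cite{EVS}. Schilling and Schmid placed wells on an equilibrium configuration to compute absolute free energies \cite{SS}. Frozen equilibrium walls are familiar from the study of glasses \cite{SKB}, and planting from statistical inference \cite{ZK}. The closest simulation work is that of Benjamin and Horbach. They used frozen crystal walls in intermediate steps of their route \cite{BH1,BH2}, and they measured the free energy of a crystal against its frozen copy \cite{BH3}, a counterpart of our $\Delta\Omega_c^m$. It is also well known that a difference of wall free energies gives the interfacial tension if the wall is completely wet \cite{FP,Fortini}. F\"ollmer and Ort introduced a relative entropy per unit area between phases to bound large deviations in lattice models \cite{FO}. Equation~(\ref{sumrule}) is the mismatched estimation identity of Atar and Weissman \cite{AW}, written for wells. To our knowledge, the planted mold and Eq.~(\ref{main}) are new.

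\subsection{Implementation}

For fixed wells, Eq.~(\ref{Upm}) is a one-body potential, so a Monte Carlo code needs only the well routine of Ref.~\cite{EVS} and a step in the external field. The anchors are frozen particles, with flat walls that keep the mobile ones out of their slices. Each pair of snapshots, once equilibrated at every $\lambda$, gives an unbiased sample of $\overline W$. The runs at $\lambda=1$ also give $m_c$ and $m_f$, and hence the slope in Eq.~(\ref{sumrule}).

The anchors have two practical roles. Those of the crystal keep it in register with the mold. Those of the fluid remove the danger, stressed in Ref.~\cite{EVS}, that the whole box freezes and both interfaces are lost. The averages in Eq.~(\ref{TI}) run over all configurations, so the slab may grow as it pleases and no order parameter has to be monitored.

For molecular dynamics the wells and the faces of the slab can be smoothed. Equations~(\ref{upper}) and (\ref{sumrule}) remain exact if the range of the wells stays below $\sigma/2$, the wells are drawn with the matching Boltzmann weight, and the barrier is again the normalization in Eq.~(\ref{channel}). One may also prefer to keep the number of particles fixed and use the anchors as pistons. This relies on the usual equivalence of ensembles for surface free energies. Our convergence proof is written for square wells in the grand canonical ensemble.

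\section{Results and discussion}

\subsection{A worked example: $\gamma$ of the lattice gas}

We begin with a model whose interfacial tension is known independently: the nearest-neighbour lattice gas at coexistence, or Ising ferromagnet with coupling $J$ in zero field. The dense phase plays the part of the crystal. The slices are lattice planes with $A$ sites, the wells sit on the sites ($v=1$), and we take $\ell=1$.

Equations~(\ref{h}), (\ref{slab}) and (\ref{sandwich}) hold for any fixed anchors, provided that the slab is sampled from $P_c$. Here we use full planes ($+$) for one box and empty planes ($-$) for the other. The standard interfacial tension $\gamma$ is the limit of
\begin{equation}
\gamma^I_k=\frac{k_BT}{A}\ln\frac{Z_k(+,+)}{Z_k(+,-)}
\end{equation}
as $A\to\infty$ and then $k\to\infty$ \cite{MMR,Pfister}.

\subsubsection{Work of forming the slab}

By spin-flip symmetry, Eq.~(\ref{h}) reduces to
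\begin{equation}
h(s)=2\ln\frac{Z_d(s,+)}{Z_d(s,-)}.
\label{hising}
\end{equation}
Suppose that $s'$ is obtained from $s$ by turning some spins up. For an anchor $b=\pm$, the ratio $Z_d(s',b)/Z_d(s,b)$ is the average of an increasing function of the spins in the adjacent plane. By the FKG inequality \cite{FKG}, this average is at least as large for $b=+$ as for $b=-$. Therefore $h$ is increasing, and $h(s)\le h(+)=2\beta A\gamma^I_d$.

For a bound in the other direction, let $P_{+-}$ be the distribution of the central plane in a box with one anchor of each kind. It is proportional to $Z_d(+,s)Z_d(s,-)/Z_{2d}(+,-)$, so
\begin{equation}
h(s)=2\beta A\gamma^I_{2d}+2\ln\frac{P_c(s)}{P_{+-}(s)}.
\end{equation}
The average of the last term over $P_c$ is twice a relative entropy. Consequently $\gamma^I_{2d}\le\Delta\Omega^s/2A\le\gamma^I_d$.

\subsubsection{A finite number of wells}

The number of wells on a site is a Poisson variable with mean $\zeta$ if the site is empty and $\zeta e^{\beta\varepsilon}$ if it is occupied. Let $\hat s$ pick the more likely alternative on each site. If $\pi_j$ and $\pi'_j$ are the two Poisson distributions, the probability of a mistake is at most
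\begin{equation}
\sum_j\sqrt{\pi_j\pi'_j}=e^{-(t/2)\tanh(\beta\varepsilon/4)}\equiv p_e .
\end{equation}
Mistakes are independent, and each changes Eq.~(\ref{hising}) by at most $8\beta J$. Equation~(\ref{recon}) therefore holds with ${\cal E}=A\,p_e\,e^{8\beta J}$, and Eq.~(\ref{sandwich}) gives
\begin{equation}
\gamma^I_{2d}-k_BT\,e^{8\beta J-(t/2)\tanh(\beta\varepsilon/4)}\le\frac{W}{2A}\le\gamma^I_d .
\label{isingresult}
\end{equation}

These bounds are valid for every size, dimension, temperature and well depth. Both tend to $\gamma$ as the box and $t$ grow. In two dimensions, below the critical temperature, the method thus returns Onsager's value $\gamma=2J+k_BT\ln\tanh\beta J$ \cite{Onsager} with nothing to adjust.

\subsection{Convergence for any well radius}
\label{radius}

We return to particles in the continuum. We measure the distance between two slab configurations by $\|s-s'\|=\int|n_s-n_{s'}|\,d{\bf w}$. In Appendix~\ref{appA} we show that
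\begin{equation}
|h(s)-h(s')|\le K\,\|s-s'\|,
\label{lip}
\end{equation}
where $K$ does not depend on $A$, $d$, $\ell$ or the anchors. In Appendix~\ref{appB} we construct a rule $\hat s(Y)$ such that, for $t\ge t_0$ and every $s$,
\begin{equation}
\ln{\rm E}_s\,e^{K\|\hat s-s\|}\le C\,\ell A\,\frac{\ln t}{t}.
\label{reconbound}
\end{equation}
Together these establish Eq.~(\ref{recon}), and Eq.~(\ref{sandwich}) becomes
\begin{equation}
0\le\frac{\Delta\Omega^s-W}{2A}\le C\,\ell\,k_BT\,\frac{\ln t}{t}.
\label{trate}
\end{equation}
This holds at finite size and for every choice of anchors. The radius enters only through the constants, because many wide wells locate a particle as sharply as a single narrow one.

\subsection{One slice is enough}
\label{thin}

By Appendix~\ref{appA}, $0\le\ln Z_k\le C'kA$ for $k\ge2$. A diagonal argument then gives a sequence of areas along which the following limits exist for all $k\ge2$:
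\begin{align}
\phi_\alpha(k)&=\lim_{A\to\infty}A^{-1}\,{\rm E}\ln Z_k(s^\alpha_0,s^\alpha_k),\\
\phi_{\alpha\alpha'}(k)&=\lim_{A\to\infty}A^{-1}\,{\rm E}\ln Z_k(s^\alpha_0,s^{\alpha'}_k).
\end{align}
Here $s^\alpha_j$ is slice $j$ of a snapshot of phase $\alpha$, $\alpha'$ is the other phase, and ${\rm E}$ averages over the two independent snapshots. By property (b) and the bound on $\ln Z_k$, shifting either snapshot by a fixed number of slices does not alter these limits. The combination
\begin{equation}
\gamma_k=\frac{k_BT}{2}\left[\phi_c(k)+\phi_f(k)-\phi_{cf}(k)-\phi_{fc}(k)\right]
\label{ratio}
\end{equation}
is the usual partition-function expression for the interfacial free energy \cite{Pfister}, with boundary conditions drawn from the phases themselves.

The key step is a monotonicity property. Let $s_0,s_1,\dots$ be the slices of a snapshot of one phase, and let $b$ be a slice of an independent snapshot of the other. By property (a), given $s_0$ and $s_{k+1}$, the slice $s_k$ has the density
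\begin{equation}
\frac{Z_k(s_0,s_k)\,Z_1(s_k,s_{k+1})}{Z_{k+1}(s_0,s_{k+1})}
\end{equation}
with respect to $\nu$. Since $Z_k>0$ for $k\ge2$, Eq.~(\ref{compose}) gives the conditional average
\begin{equation}
{\rm E}\left[\frac{Z_k(b,s_k)}{Z_k(s_0,s_k)}\,\Big|\,b,s_0,s_{k+1}\right]
=\frac{Z_{k+1}(b,s_{k+1})}{Z_{k+1}(s_0,s_{k+1})}.
\end{equation}
By Jensen's inequality, the mean logarithm of the ratio on the left is no larger than that of the ratio on the right. Dividing by $A$ and taking the limit, we find that $\phi_\alpha-\phi_{\alpha'\alpha}$ does not increase with $k$. The same argument with $b$ at the other end applies to $\phi_\alpha-\phi_{\alpha\alpha'}$.

Thus all four differences
\begin{equation}
\phi_c-\phi_{cf},\quad\phi_c-\phi_{fc},\quad\phi_f-\phi_{cf},\quad\phi_f-\phi_{fc}
\end{equation}
are non-increasing. They are also bounded, because a change of boundary slices alters $\ln Z_k$ by at most a constant times $A$ [Eq.~(\ref{bounded})]. Hence each of them converges. The sum of the second and the third shows that $\gamma_k$ decreases to a limit $\gamma_\infty$. The difference between the third and the first shows that $\chi(k)=\phi_f(k)-\phi_c(k)$ converges.

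We now average Eq.~(\ref{h}). The slab and the anchors $c_\pm$ belong to one snapshot, and the anchors $f_\pm$ to an independent one. Therefore
\begin{align}
\lim_{A\to\infty}\frac{\overline{\Delta\Omega^s}}{2A}
&=\frac{k_BT}{2}\left[2\phi_c(d)-\phi_{cf}(d)-\phi_{fc}(d)+\chi(L)\right]\nonumber\\
&=\gamma_d+\frac{k_BT}{2}\left[\chi(L)-\chi(d)\right].
\label{thickness}
\end{align}
The thickness $\ell$ appears only through $L\ge d$. The right-hand side thus differs from $\gamma_\infty$ by at most
\begin{equation}
\epsilon(d)=\gamma_d-\gamma_\infty+\frac{k_BT}{2}\sup_{k\ge d}|\chi(k)-\chi(d)|,
\end{equation}
which tends to zero as $d\to\infty$, whatever the value of $\ell$. It follows that the limits in Eq.~(\ref{gamma}) exist, that $\gamma_{cf}=\gamma_\infty$, and that a single slice already gives this value. Combining this with Eq.~(\ref{trate}) completes the proof of Eq.~(\ref{main}).

In the language of wetting, a frozen equilibrium slice of a crystal always has a zero contact angle with that crystal. The condition that Ref.~\cite{EVS} reaches by tuning $r_w$ holds automatically.

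Equation~(\ref{thickness}) also offers some control of the finite length of the box. If the calculation is repeated with the phases exchanged, by planting a fluid mold in the crystal, the term in $\chi$ changes sign. For large $A$ and $t$ the mean of the two results is exactly $\gamma_d$. This is an upper bound on $\gamma_{cf}$ that improves monotonically with $d$.

\subsection{Thick molds with few wells}

Equation~(\ref{main}) asks for a thin mold with many wells. One can instead use a thick mold with few wells. Unlike the results above, this statement requires an additional physical assumption.

Let $\Psi(s)=\int\psi\,n_s\,d{\bf w}$, with $|\psi|\le1$, be a one-body order parameter, such as a Bragg amplitude in register with the crystal. In Eq.~(\ref{DV}) take $g=(\theta/\tau)[\sum_j\psi({\bf w}_j)-\zeta\int\psi]$, with $0\le\theta\le\tau$. Then ${\rm E}_s\,g=\theta\Psi(s)$, and Eq.~(\ref{mgf}) gives the exact inequality
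\begin{equation}
\beta W\ge\theta\langle\Psi\rangle_c-\ln\langle e^{\theta\Psi}\rangle_f-\frac{q\,\theta^2|S^+|}{\tau},
\label{kelvin}
\end{equation}
where $q=1/(1-e^{-\beta\varepsilon})$.

The assumption is the Kelvin relation of macroscopic capillarity: a thick slab of fluid in a weak field $\theta$ stays fluid as long as the gain $G=\theta(\langle\Psi\rangle_c-\langle\Psi\rangle_f)$ is below $2\beta A\gamma_{cf}$. More precisely, suppose that $\langle\Psi\rangle_c-\langle\Psi\rangle_f$ grows in proportion to $\ell A$. Suppose also that $A^{-1}\ln\langle e^{\theta(\Psi-\langle\Psi\rangle_f)}\rangle_f$ vanishes, on average over the anchors, in the limits of Eq.~(\ref{gamma}) at any fixed $G/A<2\beta\gamma_{cf}$.

Then $\theta$ is of order $1/\ell$, so the last term in Eq.~(\ref{kelvin}) is of order $A/\ell$. Letting $G$ approach $2\beta A\gamma_{cf}$ and using Eq.~(\ref{upper}), we obtain $\overline W/2A\to\gamma_{cf}$ for thick molds at \emph{every} $t>0$.

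\subsection{Comparison with other methods}

For deep wells, the work measured in Ref.~\cite{EVS} is $-k_BT\ln\Pi_f$, where $\Pi_\alpha$ is the probability that all lattice wells are filled in phase $\alpha$. Suppose that $r_w^o$ coincided exactly with the onset of complete wetting. Young's equation would then give
\begin{equation}
-k_BT\ln\Pi_f=2A\gamma_{cf}-k_BT\ln\Pi_c .
\end{equation}
The last term is omitted in the original method, and it does not vanish per unit area. Whatever the positions of the particles outside a well, the odds that it is filled are at most $zve^{\beta B}$, with $B$ as in Appendix~\ref{appA}. Hence $-\ln\Pi_c\ge N_w\ln[1+e^{-\beta B}/(zv)]$. The good agreement found for hard spheres and Lennard-Jones particles suggests that the term is small for those systems, but the original method does not measure it. Moreover, if wetting is of first order, the loss of the free energy minimum that defines $r_w^o$ marks a spinodal rather than the transition. Neither problem arises with a planted mold.

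The cleaving routes \cite{DL,BH1,BH2} have no such bias in principle. However, they take four to six steps, rearrange the boundary conditions, and end by removing a wall from an interface that is free to drift. The planted mold needs two integrations of the same external field, and nothing is removed. Unlike metadynamics or tethered Monte Carlo, it uses no order parameter, and unlike Ref.~\cite{BS} it does not subtract bulk free energies of the whole box.

We do not claim that it is faster than these methods, since that can only be settled by simulation. The constant in Eq.~(\ref{trate}) is far too crude to serve as an error bar, and we have no general rate for $\epsilon(d)$. Our results concern equilibrium averages, so hysteresis in $\lambda$ must be checked as in any thermodynamic integration. Long-range forces are not covered.

\section{Summary and conclusions}

We have presented a form of mold integration in which the wells are planted on a thermal snapshot of the crystal and the work done on the crystal is subtracted from that done on the fluid. The mean difference is a relative entropy. It increases with the number of wells, obeys the sum rule of Eq.~(\ref{sumrule}), and never exceeds the work of forming a crystal slab.

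For hard-core particles with interactions of finite range, we have proved that this difference converges to $2A\gamma_{cf}$ for every admissible well radius and depth, even when the mold is a single slice. The proof uses only the equilibrium and homogeneity of the two bulk phases. For the lattice gas, the method is bracketed at every size by the standard finite-size interfacial tensions.

The search for an optimal radius and the extrapolation to it, which limited the accuracy of mold integration, are thereby replaced by a monotone convergence test. A numerical application to hard spheres is the natural next step.

\appendix

\section{Dependence on the frozen particles}
\label{appA}

The hard core and the finite range imply that the energy of one particle with any union of up to four hard-core configurations is at least $-B$, for some constant $B$. For $k\ge2$ the empty configuration contributes 1 to $Z_k$, so
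\begin{equation}
1\le Z_k\le\exp(ze^{\beta B}kaA).
\end{equation}

Now move or delete one frozen particle. The Boltzmann factor with which it acts on a mobile particle changes from $e_0({\bf r})$ to $e_1({\bf r})$. Let $Z(\mu)$ be the partition function with the factor $(1-\mu)e_0+\mu e_1$. Differentiation gives
\begin{equation}
\frac{d\ln Z}{d\mu}=z\int d{\bf r}\,[e_1({\bf r})-e_0({\bf r})]\,\langle e^{-\beta U'({\bf r})}\rangle_\mu ,
\end{equation}
where $U'\ge-B$ is the energy of a test particle with all the other particles. Thus $|\Delta\ln Z|\le ze^{\beta B}\int|e_1-e_0|$.

By our assumptions on $u$, this is at most $C_1$ for a deletion or an insertion, and at most $C_1\delta$ for a displacement of length $\delta$. The constant $C_1$ is independent of the size of the box. Frozen particles do not interact with each other in $Z_k$, so overlaps among them during a sequence of such changes are harmless. A slice holds a number of particles at most proportional to $A$. Deleting them one at a time gives
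\begin{equation}
|\ln Z_k(s,s')-\ln Z_k(\emptyset,\emptyset)|\le C_2A\qquad(k\ge2).
\label{bounded}
\end{equation}

To prove Eq.~(\ref{lip}), let $r_0=\min(r_w,\sigma-2r_w)$. Pair a particle of $s$ with a particle of $s'$ if they are closer than $r_0$. Since $r_0<\sigma/2$, no particle has two partners. We can turn $s$ into $s'$ by moving the paired particles and deleting or inserting the rest. Four partition functions in Eq.~(\ref{h}) depend on the slab, so
\begin{equation}
|h(s)-h(s')|\le4C_1\Big(\sum_{\rm pairs}\delta+N_{\rm unpaired}\Big).
\label{pairs}
\end{equation}

Consider the sphere of radius $r_w$ around a particle of $s$. If the particle is paired, the other particles of $s'$ are farther than $\sigma-r_0\ge2r_w$ from it. The part of its sphere not covered by the spheres of $s'$ then has the volume
\begin{equation}
\pi r_w^2\delta-\frac{\pi\delta^3}{12}\ge\frac{11}{12}\pi r_w^2\delta .
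\end{equation}

If the particle is unpaired, its sphere is not contained in any one sphere of $s'$. Those spheres are separated by gaps of at least $\sigma-2r_w$, so some volume is left uncovered. This volume is a continuous function of the positions of a bounded number of nearby particles, which range over a compact set. It therefore has a positive minimum, which depends only on $r_w$ and $\sigma$.

The same holds with $s$ and $s'$ exchanged. All the uncovered regions are disjoint, and their total volume is $\|s-s'\|$. The bracket in Eq.~(\ref{pairs}) is thus at most a constant times $\|s-s'\|$, which is Eq.~(\ref{lip}).

\section{Reconstruction of the slab from the wells}
\label{appB}

We use the standard statistical device of selecting the best member of a finite set of candidates \cite{Yatracos}. The density of wells satisfies $m_s\le\zeta+\tau=q\tau$, with $q=1/(1-e^{-\beta\varepsilon})$. For any function with $|\varphi|\le1$, the Poisson generating functional and the inequality $e^x-1\le x+x^2$ give
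\begin{align}
\ln{\rm E}_s\,e^{\sum_j\varphi({\bf w}_j)}&=\int m_s\,(e^\varphi-1)\nonumber\\
&\le\int m_s\,\varphi+q\tau\int\varphi^2 .
\label{mgf}
\end{align}

Divide $S$ into $M\le C_3\ell A$ boxes of diameter less than $\sigma$, each of which holds at most one particle. Divide each box into $\lceil t\rceil^3$ equal cells. For every pattern of occupied cells that can occur, keep one hard-core configuration. The resulting set ${\cal N}$ has at most $(1+\lceil t\rceil^3)^M$ members. Two configurations with the same pattern differ by displacements of at most $\sigma/t$. Hence every $s$ has a neighbour $s^*\in{\cal N}$ with
\begin{equation}
\|s^*-s\|\le\Delta\equiv2\pi r_w^2\sigma M/t .
\end{equation}

Let $\hat s(Y)$ be a member of ${\cal N}$ that maximizes the score
\begin{equation}
F(s')=\sum_j n_{s'}({\bf w}_j)-\Big(\zeta+\frac\tau2\Big)\int n_{s'} .
\end{equation}
Since the functions $n$ take only the values 0 and 1,
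\begin{equation}
{\rm E}_sF(s')=\tau\!\int n_{s'}\Big(n_s-\frac12\Big)=\frac\tau2\Big(\int n_s-\|s'-s\|\Big).
\end{equation}

Fix $s'\in{\cal N}$, and write $\Delta'=\|s'-s\|$ and $\Delta^*=\|s^*-s\|$. Apply Eq.~(\ref{mgf}) to $\varphi=(n_{s'}-n_{s^*})/(4q)$, for which $\int\varphi^2\le(\Delta'+\Delta^*)/(16q^2)$. With $\kappa=\tau/(16q)$, we find
\begin{align}
\ln{\rm E}_s\,e^{[F(s')-F(s^*)]/4q}&\le-2\kappa(\Delta'-\Delta^*)+\kappa(\Delta'+\Delta^*)\nonumber\\
&\le\kappa\,(3\Delta-\Delta').
\end{align}
The rule can select $s'$ only if $F(s')\ge F(s^*)$. By Markov's inequality, this has probability at most $e^{\kappa(3\Delta-\Delta')}$. Summing over $s'$,
\begin{equation}
{\rm E}_s\,e^{\kappa\|\hat s-s\|}\le|{\cal N}|\,e^{3\kappa\Delta}.
\end{equation}

For $t\ge t_0=\max(2,16qvK)$ we have $\kappa\ge K$, and Jensen's inequality gives
\begin{align}
\ln{\rm E}_s\,e^{K\|\hat s-s\|}&\le K\Big(3\Delta+\frac{\ln|{\cal N}|}{\kappa}\Big)\nonumber\\
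&\le\frac{KM}{t}\Big[6\pi r_w^2\sigma+16qv\ln(1+\lceil t\rceil^3)\Big].
\end{align}
This is Eq.~(\ref{reconbound}).

\end{document}
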